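\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{subsection}

\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Maps}{\underline{\mathrm{Maps}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Telescopes and blocks of cyclic defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Treumann and Yuan showed that Brou\'e's derived equivalence for a block of cyclic defect has a counterpart over the sphere spectrum. We give a short proof of their theorem, in which a mapping telescope does the work of the Segal conjecture and of the structure theory of Burnside rings.
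\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A representation of a finite group need not come from an action on a Moore spectrum \cite{Car81}. So there is no formal reason for a theorem about $p$-adic group rings to survive when the coefficients are replaced by the sphere. Feng, Treumann and Yuan \cite{FTY} asked whether the derived equivalences predicted by Brou\'e's Abelian Defect Conjecture \cite{Bro} survive. Their main theorem says that they do for blocks with a cyclic defect group.

Over ordinary rings, the cyclic case goes back to Rickard \cite{Ric89}, and Rouquier \cite{Rou} obtained it from two-term complexes of bimodules whose terms are summands of permutation modules. The strategy of \cite{FTY}, which we keep, is to lift Rouquier's complexes to the sphere. The hard step there is to lift a summand of a permutation module. It is done by lifting the idempotent that defines the summand, and this rests on Carlsson's proof of the Segal conjecture.

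The point of this paper is that the idempotent does not have to be lifted to an idempotent. Any lift at all acts idempotently on homotopy groups, and its mapping telescope is the summand that we want. Once this is noticed, the only input that is not formal is Rouquier's theorem, a statement about ordinary rings on which \cite{FTY} also depends.

We state the theorem and compare the two arguments in \S\ref{sec:statement}. In \S\ref{sec:morita} we check that an equivalence can be recognized over $\pi_0$. In \S\ref{sec:lifting} we lift Rouquier's complexes and finish the proof.

\section{Blocks over ring spectra}\label{sec:statement}

\subsection{Coefficients}\label{sub:coefficients}
Let $G$ be a finite group and $p$ a prime. As in \cite{FTY}, we fix a power $q$ of $p$ such that $q-1$ is divisible by the order of every $p$-regular element of $G$. The same $q$ then serves for every subgroup of $G$. Let $\bZ_q$ be the ring of Witt vectors of $\bF_q$, and let $\bS_q$ be the corresponding unramified extension of the $p$-complete sphere. We abbreviate
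\[
k=\bS_q,\qquad \cO=\pi_0k=\bZ_q .
\]
All that we use about $k$ is that it is a connective $E_\infty$-ring with this $\pi_0$.

The \emph{reduction} of a $k$-module or $k$-algebra $V$ is $\ol V=\cO\otimes_kV$. The fiber of $k\to\cO$ has homotopy only in positive degrees, so we have the Hurewicz theorem:
\begin{equation}\label{eq:hurewicz}
\text{if $\pi_iV=0$ for all $i<n$, then $\pi_nV\to\pi_n\ol V$ is an isomorphism.}
\end{equation}
In particular, a bounded below $k$-module whose reduction is zero is itself zero.

\subsection{Module spectra}
Our reference for the language is \cite{HA}. For an associative $k$-algebra spectrum $A$, let $\LMod(A)$ be the stable $\infty$-category of left $A$-modules, and let $\Maps_A(V,W)$ be the $k$-module of maps between two of them. The module $A$ generates $\LMod(A)$ under shifts and colimits. Isomorphisms are detected on homotopy groups. When $A$ is an ordinary ring, the homotopy category of $\LMod(A)$ is the unbounded derived category of $A$.

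There are two finiteness conditions. The subcategory $\LMod(A)^\omega$ of compact, or \emph{perfect}, modules is the thick subcategory generated by $A$. The subcategory $\LMod(A)^{\ft}$ of \emph{finite type} modules consists of those that are perfect over $k$.

\subsection{Group rings and their blocks}\label{sub:blocks}
For a finite group $\Gamma$ we have $\LMod(k[\Gamma])\cong\Fun(B\Gamma,\Mod(k))$. A finite $\Gamma$-set $X$ gives a permutation module $k[X]$, whose reduction is $\cO[X]$ and whose homotopy groups are
\begin{equation}\label{eq:homotopy}
\pi_*k[X]=\pi_*k\otimes_\cO\cO[X].
\end{equation}

A block idempotent $b\in\cO[G]$ is central in $\pi_*k[G]$, and it splits $k[G]$ as a product of connective algebras $k[G]b\times k[G](1-b)$. The reduction of $k[G]b$ is $\cO[G]b$. The category $\LMod(k[G]b)$ is the direct factor of $\LMod(k[G])$ consisting of the modules on whose homotopy groups $b$ acts as the identity. In the same way, if $c$ is a block of a second group $H$, then a $(k[G]b,k[H]c)$-bimodule is a $k[G\times H^{\op}]$-module on whose homotopy groups $b$ and $c$ act as the identity.

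Here is the main theorem of \cite{FTY}. We prove it as Theorem \ref{thm:main}.

\begin{thm*}[Feng--Treumann--Yuan]
If a block $b$ of $G$ has cyclic defect group $D$ and Brauer correspondent $b'$ in $N_G(D)$, then
\[
\LMod(\bS_q[G]b)\cong\LMod(\bS_q[N_G(D)]b'),
\]
by an equivalence that identifies the finite type modules, and also the perfect modules, on the two sides.
\end{thm*}

\subsection{Idempotents vs.\ telescopes}
Both proofs have to realize the image of an idempotent endomorphism $e$ of $\cO[X]$ as the reduction of a summand of $k[X]$.

{\it By idempotents.} In \cite[\S\S4.2, 4.3, 4.5]{FTY}, the ring of homotopy classes of equivariant endomorphisms of $k[X]$ is expressed in terms of completed Burnside rings, using the Segal conjecture \cite{Car84}. Dress's description of the idempotents of the Burnside ring \cite{Dre} is used to show that this endomorphism ring is finite over $\cO$. One then proves that units, and from them primitive idempotents, lift along surjections of finite $\cO$-algebras.

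{\it By telescopes.} We write down one endomorphism $f$ of $k[X]$ that lifts $e$ (Lemma \ref{lem:maps}), and observe that $k[X]$ is the sum of the telescopes of $f$ and $1-f$ (Lemma \ref{lem:summands}). Nothing needs to be known about the ring in which $f$ lives.

There are two smaller differences. We treat finite type modules directly, without the duality theory and symmetric structures of \cite[\S\S3.8--3.9]{FTY}. And we pass from $G$ to $N_G(D)$ in several steps, as Rouquier does, because the one-step version of his theorem quoted in \cite{FTY} can fail when $|D|>p$; see \S\ref{sub:example}.

\section{Equivalences between categories of module spectra}\label{sec:morita}

This section contains two formal statements. In \S\ref{sub:reduction} we prove a variant of \cite[Proposition 3.7.2]{FTY}, by the same method of testing the unit and counit. In \S\ref{sub:finiteness} we show that the finiteness conditions take care of themselves.

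\subsection{Reduction to $\pi_0$}\label{sub:reduction}

\begin{prop}\label{prop:reduction}
Let $A$ and $B$ be connective $k$-algebra spectra, and let $M$ be an $(A,B)$-bimodule that is perfect as a left $A$-module. If $\ol M\otimes_{\ol B}-$ is an equivalence $\LMod(\ol B)\to\LMod(\ol A)$, then $M\otimes_B-$ is a $k$-linear equivalence $\LMod(B)\to\LMod(A)$.
\end{prop}

\begin{proof}
The $k$-linear functor $F=M\otimes_B-$ has right adjoint $R=\Maps_A(M,-)$. Since $M$ lies in the thick subcategory generated by $A$, it is bounded below, $R$ preserves colimits and bounded below modules, and the base change map
\[
\cO\otimes_k\Maps_A(M,W)\to\Maps_{\ol A}(\ol M,\ol W)
\]
is an isomorphism for every $W$. Indeed, each of these assertions can be checked on underlying $k$-modules, holds for the left module $A$ in place of $M$, and passes to shifts, cones and summands. The functor $F$ also preserves colimits and commutes with reduction. It preserves bounded below modules because $B$ is connective and $M$ is bounded below.

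Thus the unit $B\to RF(B)$ and the counit $FR(A)\to A$ are maps of bounded below modules. Their reductions are a unit and a counit for the equivalence $\ol M\otimes_{\ol B}-$, and so are isomorphisms. Applying \eqref{eq:hurewicz} to the cones, we see that the two maps are themselves isomorphisms. Since $B$ and $A$ generate under shifts and colimits, which $F$ and $R$ preserve, the unit and counit are isomorphisms on all modules.
\end{proof}

\subsection{Finiteness conditions}\label{sub:finiteness}

\begin{prop}\label{prop:finiteness}
A $k$-linear equivalence $\LMod(B)\cong\LMod(A)$ restricts to equivalences $\LMod(B)^\omega\cong\LMod(A)^\omega$ and $\LMod(B)^{\ft}\cong\LMod(A)^{\ft}$.
\end{prop}

\begin{proof}
The equivalence and its inverse preserve compact objects and mapping $k$-modules. So it is enough to show that $V$ has finite type if and only if $\Maps_A(P,V)$ is a perfect $k$-module for every compact $P$. The modules $P$ for which $\Maps_A(P,V)$ is perfect form a thick subcategory. It contains all compact modules exactly when it contains $A$, that is, when $V$ is perfect over $k$.
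\end{proof}

\section{Permutation modules and Rouquier's complexes}\label{sec:lifting}

We recall Rouquier's theorem in \S\ref{sub:rouquier}, and explain in \S\ref{sub:example} why we need its inductive form. In \S\ref{sub:maps} and \S\ref{sub:summands} we lift maps and summands of permutation modules from $\cO$ to $k$. The main theorem follows in \S\ref{sub:main}.

\subsection{Rouquier's inductive step}\label{sub:rouquier}
Let $b$ be a block of $\cO[G]$ whose defect group $D$ is cyclic and not normal in $G$. The largest normal $p$-subgroup $O_p(G)$ lies in every defect group, so it is a proper subgroup of $D$. Let $Q$ be the subgroup of $D$ that contains $O_p(G)$ with index $p$, and put $H=N_G(Q)$. Since $Q$ is characteristic in $D$ and is not normal in $G$, we have
\[
N_G(D)\subset H\subsetneq G.
\]
By Brauer's first main theorem, there is a unique block $c$ of $\cO[H]$ with defect group $D$ that has the same Brauer correspondent as $b$ in $N_H(D)=N_G(D)$.

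For a subgroup $P\subset D$, let $G\times_PH$ be the quotient of $G\times H$ by the relations $(gx,h)\sim(g,xh)$ for $x\in P$. It is a $G\times H^{\op}$-set on which $G$ acts freely.

\begin{thm}[Rouquier \cite{Rou}]\label{thm:rouquier}
In this situation there is a two-term complex $C=(L_1\to L_0)$ of $(\cO[G]b,\cO[H]c)$-bimodules such that:
\begin{enumerate}
\item Each $L_i$ is a direct summand of $\cO[X_i]$, where $X_i$ is a finite disjoint union of sets $G\times_PH$ with $P\subset D$.
\item The functor $C\otimes_{\cO[H]c}-$ is an equivalence $\LMod(\cO[H]c)\to\LMod(\cO[G]b)$.
\end{enumerate}
\end{thm}

This is the inductive step by which \cite[Theorem 10.1]{Rou} is proved; see also \cite[\S3.2]{Evs}. In the terminology of \cite{Ric96}, Rouquier shows that $C$ is a \emph{splendid Rickard complex}. ``Splendid'' is condition (1). ``Rickard'' means that the terms are projective on each side and that the two tensor products of $C$ with its $\cO$-dual are homotopy equivalent to the diagonal bimodules, which gives (2). Rouquier takes a larger coefficient ring, but his construction is valid over an unramified ring whose residue field splits all subgroups of $G$, as $\bF_q$ does. For this see Kessar and Linckelmann \cite[Theorem 1.10, the paragraph before it, and \S7]{KL}.

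\subsection{Digression on the need for several steps}\label{sub:example}
Nothing later depends on this subsection.

In \cite[Theorem 4.1.1]{FTY}, Rouquier's theorem is quoted with $N_G(D)$ in place of $H$, with $L_0$ a summand of $\cO[G]$, and with $L_1$ a projective bimodule. Such a complex exists when $|D|=p$, but not always.

For an example, let $p=3$ and $G=Q_8\rtimes D$, where $D=\langle x\rangle$ has order $9$ and acts through an automorphism of order $3$. If $z$ is the involution of $Q_8$, then $N_G(D)=\langle z\rangle\times D$. Take $b=b'=(1-z)/2$. Let $\rho:G\to\SL_2(\bZ_3)$ be inflated from a faithful representation of $Q_8\rtimes C_3=\SL_2(\bF_3)$. Then $\rho$ and the projection $G\to D$ identify $\cO[G]b$ with $M_2(\cO)\otimes_\cO\cO[D]$, while $\cO[N_G(D)]b'\cong\cO[D]$.

The eigenvalues of $\rho(x)$ are the primitive cube roots of unity $\zeta^{\pm1}$. The endomorphism ring of the $(G,N_G(D))$-bimodule $\cO[G]b$ is the centralizer of $\rho(x)\otimes x$, which is the local ring $\cO[\zeta][D]$. So $L_0$ would have to be $0$ or $\cO[G]b$. Now each of the two blocks has nine irreducible characters over an algebraic closure of $\bQ_3$. The bimodule $\cO[G]b$ sends an irreducible character to a sum of two distinct ones, and a projective bimodule sends it to a multiple of the sum of all nine. Hence $[L_0]-[L_1]$ cannot send it to plus or minus an irreducible character, as a derived equivalence must.

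\subsection{Lifting maps}\label{sub:maps}
In this subsection and the next, $\Gamma$ is any finite group. The first lemma is a form of the usual construction of transfers.

\begin{lem}\label{lem:maps}
Let $X$ and $Y$ be finite $\Gamma$-sets. Every homomorphism of $\cO[\Gamma]$-modules $a:\cO[X]\to\cO[Y]$ is induced on $\pi_0$ by a map $k[X]\to k[Y]$ in $\LMod(k[\Gamma])$.
\end{lem}

\begin{proof}
The matrix of $a$ is a function $X\times Y\to\cO=\pi_0k$ that is constant on $\Gamma$-orbits. For each orbit, choose a $k$-module map $k\to k$ that represents its value. These choices define the last arrow in
\[
k[X]\otimes_kk[Y]\cong k[X\times Y]\to k[(X\times Y)/\Gamma]\to k .
\]
Both arrows are maps in $\Fun(B\Gamma,\Mod(k))$: the first comes from a map of $\Gamma$-sets, and the second is a map of $k$-modules equipped with the trivial action. The adjoint of the composite is an equivariant map $\tilde a:k[X]\to k[Y]^*$ to the $k$-linear dual of $k[Y]$. On $\pi_0$, using the basis dual to $Y$, it has the same matrix as $a$.

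The same construction applied to the identity of $\cO[Y]$ gives an equivariant map $\iota:k[Y]\to k[Y]^*$. Its underlying map of finite free $k$-modules has the identity matrix, so $\iota$ is an isomorphism. Then $\iota^{-1}\tilde a$ induces $a$.
\end{proof}

\subsection{Lifting summands}\label{sub:summands}
Splitting by telescopes is an old device; see \cite{Coh} for self-maps of suspensions and \cite[\S3]{BN} for idempotents in triangulated categories. It suits our problem because an equivariant map is invertible as soon as it is invertible on underlying homotopy groups.

\begin{lem}\label{lem:summands}
Let $X$ be a finite $\Gamma$-set and let $\cO[X]=L\oplus L'$ be a decomposition of $\cO[\Gamma]$-modules. There is a decomposition $k[X]\cong N\oplus N'$ in $\LMod(k[\Gamma])$ that induces
\[
\pi_*k[X]=(\pi_*k\otimes_\cO L)\oplus(\pi_*k\otimes_\cO L')
\]
on homotopy groups.
\end{lem}

\begin{proof}
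Let $e$ be the projection onto $L$ along $L'$. By Lemma \ref{lem:maps}, there is an equivariant endomorphism $f$ of $k[X]$ with $\pi_0f=e$. Since $\pi_*f$ is $\pi_*k$-linear, \eqref{eq:homotopy} shows that it is the idempotent $1\otimes e$. Form the colimits
\begin{align*}
N&=\varinjlim\big(k[X]\xrightarrow{\ f\ }k[X]\xrightarrow{\ f\ }\cdots\big),\\
N'&=\varinjlim\big(k[X]\xrightarrow{1-f}k[X]\xrightarrow{1-f}\cdots\big)
\end{align*}
in $\LMod(k[\Gamma])$. Homotopy groups commute with sequential colimits, and the colimit of an abelian group along an idempotent is the image of that idempotent. So the map $k[X]\to N$ from the first term induces the projection onto $\pi_*k\otimes_\cO L$, and $k[X]\to N'$ induces the complementary projection. Therefore $k[X]\to N\oplus N'$ is an isomorphism.
\end{proof}

\begin{prop}\label{prop:two-term}
For $i=0,1$, let $X_i$ be a finite $\Gamma$-set and let $L_i$ be a direct summand of the $\cO[\Gamma]$-module $\cO[X_i]$. Every $\cO[\Gamma]$-homomorphism $d:L_1\to L_0$ is the reduction of a map $\delta:N_1\to N_0$ in $\LMod(k[\Gamma])$, where $N_i$ is a direct summand of $k[X_i]$ with $\pi_*N_i=\pi_*k\otimes_\cO L_i$.
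\end{prop}

\begin{proof}
Take $N_i$ from Lemma \ref{lem:summands}. By Lemma \ref{lem:maps}, the composite $\cO[X_1]\to L_1\xrightarrow{d}L_0\to\cO[X_0]$ is induced by a map $k[X_1]\to k[X_0]$. Let $\delta$ be the composite $N_1\to k[X_1]\to k[X_0]\to N_0$, so that $\pi_0\delta=d$. The reduction $\ol N_i$ is a summand of $\cO[X_i]$, so it is an ordinary module in degree zero. By \eqref{eq:hurewicz} it is naturally identified with $\pi_0N_i=L_i$, and $\ol\delta$ is identified with $d$.
\end{proof}

\subsection{The equivalence over $\bS_q$}\label{sub:main}

\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $q$ be as in \S\ref{sub:coefficients}. Let $b$ be a block of $G$ with cyclic defect group $D$, and let $b'$ be its Brauer correspondent in $N_G(D)$. There is an $\bS_q$-linear equivalence of stable $\infty$-categories
\[
\LMod(\bS_q[G]b)\cong\LMod(\bS_q[N_G(D)]b').
\]
It restricts to an equivalence of the subcategories $\LMod^{\ft}$ and to an equivalence of the subcategories $\LMod^\omega$.
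\end{thm}

\begin{proof}
By Proposition \ref{prop:finiteness} we only need to find a $k$-linear equivalence. We use induction on $|G|$. If $D$ is normal, then $N_G(D)=G$ and $b'=b$, and we take the identity.

Otherwise, let $H$, $c$ and $C=(L_1\to L_0)$ be as in Theorem \ref{thm:rouquier}, and put $A=k[G]b$ and $B=k[H]c$. Proposition \ref{prop:two-term}, with $\Gamma=G\times H^{\op}$, lifts the differential of $C$ to a map $\delta:N_1\to N_0$. The idempotents $b$ and $c$ act as the identity on $\pi_*N_i=\pi_*k\otimes_\cO L_i$, so $\delta$ is a map of $(A,B)$-bimodules (\S\ref{sub:blocks}). Its cone $M$ is an $(A,B)$-bimodule with $\ol M\cong C$.

As $G$ acts freely on $X_i$, the left $k[G]$-module $k[X_i]$ is free of finite rank. Its summand $N_i$ is therefore compact in $\LMod(k[G])$, and hence in the direct factor $\LMod(A)$. So $M$ is perfect as a left $A$-module. By Theorem \ref{thm:rouquier}(2) and Proposition \ref{prop:reduction}, it gives a $k$-linear equivalence
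\[
\LMod(k[G]b)\cong\LMod(k[H]c).
\]
Finally, $H$ is a proper subgroup of $G$, and $c$ has defect group $D$ and Brauer correspondent $b'$ in $N_H(D)=N_G(D)$. The inductive hypothesis gives a $k$-linear equivalence $\LMod(k[H]c)\cong\LMod(k[N_G(D)]b')$, and we compose the two.
\end{proof}

\end{document}
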